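\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm,a4paper]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathcal H}
\newcommand{\DD}{\mathcal D}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[Almost sure scattering in the critical space]{Almost sure scattering for large radial data in the critical space, mass-subcritical Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}\noindent
We study the defocusing equation $i\partial_tu+\Delta u=|u|^pu$ on $\R^d$ with $p<\frac4d$ and radial data in the critical space $\dot H^{s_c}$, $s_c<0$. We prove that a scale-invariant Wiener randomization of any such datum almost surely gives a global solution which scatters in $\dot H^{s_c}$. No smallness, weight or a priori bound is assumed. For $d\ge10$ the result covers the whole range $\frac4{d+1}<p<\frac4d$ of the radial local theory, and for $d=8,9$ it covers a part of it. It follows from a deterministic criterion which involves only the linear flow. The criterion also applies to all outgoing radial data in the critical space.
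\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the defocusing nonlinear Schr\"odinger equation
\begin{equation}\label{NLS}
i\partial_tu+\Delta u=|u|^pu,\qquad u(0,x)=u_0(x),\qquad (t,x)\in\R\times\R^d.
\end{equation}
If $u$ is a solution, then so is $\lambda^{2/p}u(\lambda^2t,\lambda x)$. On the data this symmetry acts by
$$
U_\vartheta f(x)=e^{2\vartheta/p}f(e^\vartheta x),\qquad \vartheta\in\R,
$$
which is a unitary group on $\dot H^{s_c}(\R^d)$, where $s_c=\frac d2-\frac2p$. The conserved mass and energy control the critical norm only when $s_c=0$ or $s_c=1$. In these two cases all solutions with critical data scatter; see \cite{Bou99,CKSTT,Dod12} and the references there.

For the other powers, most results assume that the critical norm stays bounded, following Kenig and Merle \cite{KM}. When $0<s_c<1$, Dodson \cite{Dod21} removed this assumption for radial data in the smaller critical space $\dot B^{d/2+s_c}_{1,1}$. For the radial cubic equation on $\R^3$, see the recent preprint \cite{cubic}.

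We are interested in the mass-subcritical case $p<\frac4d$. Here $s_c<0$, and both conservation laws lie above the critical regularity. Without symmetry the flow is not uniformly continuous in negative Sobolev spaces \cite{CCT,KPV}. For radial data, \eqref{NLS} is locally well-posed in $\dot H^{s_c}$ when $d\ge3$ and $p>\frac4{d+1}$, and small data scatter \cite{GW,Hid,KMMV}. Two large data results are known in this space.
\begin{itemize}
\item Killip, Masaki, Murphy and Visan \cite{KMMV} proved that radial solutions which remain bounded in $\dot H^{s_c}$ scatter. Their range is $\frac4{d+1}<p<\frac4d$ if $d\ge9$, and is smaller if $3\le d\le8$.
\item Beceanu, Deng, Soffer and Wu \cite{BDSW1} proved global existence for compactly supported radial data when $d\ge4$ and $p$ is near $\frac4d$, with the bound $\|u(t)\|_{\dot H^{s_c}}\lesssim1+|t|$. They left scattering open.
\end{itemize}
The natural conjecture is that every radial datum in $\dot H^{s_c}$ scatters.

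Scattering is known for large data with spatial weights \cite{Tsu,TY,SW}. There are also probabilistic results, for Gaussian measures built from the harmonic oscillator \cite{BT,Lat}, and for $L^2$ data randomized on cubes in physical space whose size shrinks at infinity \cite{SW}. None of these treats general data in the critical Sobolev space.

In this paper we prove the conjecture almost surely, in high dimensions. Throughout, we assume that
\begin{equation}\label{range}
d\ge8,\qquad \max\Big\{\frac4{d+1},\frac{12}{4d-7}\Big\}<p<\frac4d.
\end{equation}
For $d\ge10$ this is the whole range $\frac4{d+1}<p<\frac4d$.

We use a randomization which commutes with scaling. Write $U_\vartheta=e^{i\vartheta\mathcal A}$, so that $\mathcal A=-i(x\cdot\nabla+\frac2p)$ is self-adjoint on $\dot H^{s_c}$. Fix $\zeta\in C_c^\infty((-\pi,\pi))$ with $\zeta(0)=1$, and set
$$
\square_nf=\frac1{2\pi}\int\zeta(\vartheta)e^{-in\vartheta}U_\vartheta f\,d\vartheta,\qquad n\in\Z.
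$$
The operator $\square_n$ is a Schwartz function of $\mathcal A-n$, and $\sum_n\square_nf=f$ by the Poisson formula. Let $Z_n$ be independent random variables with mean zero and variance one, such that $\sup_n\mathbb E|Z_n|^q<\infty$ for every $q<\infty$. Random signs and standard Gaussians are examples. Define
$$
f^\omega=\sum_{n\in\Z}Z_n(\omega)\,\square_nf .
$$
This is the unit-scale Wiener randomization \cite{BOP,LM}, with the translation group replaced by the dilation group.

\begin{thm}\label{thm:as}
Assume \eqref{range}, and let $f\in\dot H^{s_c}(\R^d)$ be radial. Then for almost every $\omega$, the solution $u$ of \eqref{NLS} with $u_0=f^\omega$ is global and belongs to $L^\infty(\R;\dot H^{s_c})$. Moreover, there exist $u_\pm\in\dot H^{s_c}$ such that
$$
\lim_{t\to\pm\infty}\|u(t)-e^{it\Delta}u_\pm\|_{\dot H^{s_c}}=0 .
$$
\end{thm}

The theorem comes from a deterministic criterion. For a radial $f$ and a dyadic number $M$, let
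$$
c_M[f](\tau)=M^{-2/p}\big(P_Me^{i\tau M^{-2}\Delta}f\big)(0),\qquad
[f]_\gamma=\sup_M\,\sup_{\tau\ge1}\,\tau^\gamma\big|c_M[f](\tau)\big|,
$$
where $P_M$ is the Littlewood--Paley projection. By Plancherel's theorem,
\begin{equation}\label{planch}
\sum_M\|c_M[f]\|_{L^2(\R)}^2\sim\|f\|_{\dot H^{s_c}}^2,\qquad \|c_M[f]\|_{L^\infty(\R)}\lesssim\|c_M[f]\|_{L^2(\R)}.
\end{equation}
Put
$$
\gamma_0=\max\Big\{\frac12-\frac1{4(d+3)},\ \frac14+\frac{|s_c|}2\Big\}<\frac12 .
$$

\begin{thm}\label{thm:det}
Assume \eqref{range}. Let $u_0\in\dot H^{s_c}(\R^d)$ be radial, and suppose that $[u_0]_\gamma<\infty$ for some $\gamma>\gamma_0$. Then the solution of \eqref{NLS} exists on $[0,\infty)$, is bounded in $\dot H^{s_c}$ there, and scatters in $\dot H^{s_c}$ as $t\to+\infty$.
\end{thm}

Let $\dot H^{s_c}_+$ and $\dot H^{s_c}_-$ be the spectral subspaces $\{\mathcal A\ge0\}$ and $\{\mathcal A\le0\}$ of the radial functions in $\dot H^{s_c}$. These are the outgoing and incoming waves in the sense of Mourre \cite{Mou}. The radial critical space is their orthogonal sum.

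\begin{cor}\label{cor}
Assume \eqref{range}, and let $u_0\in\dot H^{s_c}(\R^d)$ be radial.
\begin{enumerate}
\item If $u_0\in\dot H^{s_c}_\pm$, then the solution exists for all $\pm t\ge0$ and scatters as $t\to\pm\infty$.
\item If $\sup_MM^{s_c+\frac12}\|P_Mu_0\|_{L^{2d/(d+1)}}<\infty$, then the solution is global and scatters. This includes all radial data in the critical space $\dot W^{s_c+\frac12,\frac{2d}{d+1}}$.
\item If $xu_0\in\dot H^{s_c}$, in particular if $u_0$ has compact support, then the solution is global and scatters.
\end{enumerate}
\end{cor}

\begin{remark}
(1) The randomization does not make the data smaller, smoother or more localized. If $Y$ is any of the spaces $\dot H^r$ or $L^2(|x|^r dx)$, then Parseval's identity gives
$$
\mathbb E\|f^\omega\|_Y^2=\frac1{2\pi}\int|\zeta(\vartheta)|^2\|U_\vartheta f\|_Y^2\,d\vartheta\sim\|f\|_Y^2 .
$$

(2) Theorem \ref{thm:det} asks that the square integrable functions $c_M[u_0]$ decay at a rate slightly slower than $\tau^{-1/2}$. This forbids the free wave from concentrating at the origin in sparse, strong pulses.

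(3) By \eqref{planch}, the full conjecture is the case $\gamma=0$ of Theorem \ref{thm:det}. We do not prove this case, and our method does not reach the dimensions $d\le7$.

(4) In the defocusing case and in the range \eqref{range}, Corollary \ref{cor}(3) replaces the linear growth in \cite{BDSW1} by boundedness and scattering. Outgoing data were used to construct large solutions of mass-supercritical equations in \cite{BDSW2}.
\end{remark}

\textbf{Sketch of the proof:}

It is enough to prove uniform estimates for Schwartz data. We write $u=v+w$, where $v$ is rough and small, and $w$ is large and has finite conformal energy.

In Step 1 we prove a Duhamel estimate which is pointwise in time, for the norm $\sup_rr^{-a}\|v\|_{L^2(|x|\le r)}$ with $a$ slightly larger than $\frac12$. It gains almost half a derivative, and it propagates the hypothesis of Theorem \ref{thm:det}.

In Step 2 we split the interaction between $v$ and $w$. The potential $|w|^p$ is large, so it is not a perturbation in the equation of $v$. On each dyadic annulus we therefore cut the interaction at a frequency determined by the current energy of $w$ near that annulus. The high frequencies are perturbative by Step 1, and they stay in $v$. The low frequencies are moved to $w$.

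In Step 3 we show that the energy injected into $w$ in this way is bounded, at each time and on each annulus, by a small power of the energy times the Morawetz density. A localized Morawetz estimate absorbs this loss. Since $p$ is above the Strauss exponent, the scale-invariant conformal energy of $w$ then decays.

In Step 4 we regard \eqref{NLS} as a linear equation with potential $|u|^p$, and recover the critical norm.

The splitting of the data goes back to Bourgain \cite{Bou98}, and the localized Morawetz estimate to \cite{Bou99}. The conformal energy of a nonlinear remainder was used in \cite{Dod21,SW}. Joint bootstraps of an energy and a Morawetz norm appear in \cite{DLM,KMV}. To our knowledge, the randomization and the solution-dependent splitting of Step 2 are new.

\section{Preliminary}

\subsection{Notation}

We write $F(u)=|u|^pu$, $L=i\partial_t+\Delta$, and
$$
\DD f(t)=-i\int_0^te^{i(t-t')\Delta}f(t')\,dt',\qquad J=J(t)=x+2it\nabla=e^{it\Delta}xe^{-it\Delta}.
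$$
Let $\Sigma=\{f\in H^1:xf\in L^2\}$, $B_r=\{|x|<r\}$ and $A_\rho=B_{2\rho}\setminus B_\rho$. The letters $M$ and $\rho$ denote elements of $2^\Z$. The symbol of $P_M$ is smooth, radial and supported in $M/2\le|\xi|\le2M$. For real $N>0$ we put $P_{\le N}=\sum_{M\le N}P_M$ and $P_{>N}=1-P_{\le N}$. The function $\chi$ is smooth and radial, equals $1$ on $B_1$ and vanishes outside $B_2$.

Set
$$
s=-s_c,\qquad \theta=\frac{2p}{4+p}=\frac2{d+1+2s}.
$$
Condition \eqref{range} says that $0<s<\frac12$ and $d>7+6s$. Consequently
\begin{equation}\label{exps}
p<\tfrac12,\qquad ps=2-\tfrac{dp}2<\tfrac14,\qquad (2+2s)\theta<\tfrac12 .
\end{equation}
Fix $\gamma\in(\gamma_0,\frac12)$, and let $\delta=1-2\gamma<\frac1{2d+6}$. Choose $a>\frac12$ and $\sigma<1-a$, both so close to $\frac12$ that
\begin{equation}\label{par}
a+s<2\gamma,\qquad \max\{p,(2+2s)\theta\}<\sigma,\qquad \theta+\frac\theta\sigma\le\frac12+\frac{1-a-s}{2+2s}.
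\end{equation}
This is possible because for $a=\sigma=\frac12$ the last inequality reads $(2+2s)\theta\le\frac12$, and this holds strictly. Put $b=\gamma-\frac{a+s}2>0$. Implicit constants may depend on all of these parameters.

We use the norm
$$
\|f\|_X=\sup_{r>0}r^{-a}\|f\|_{L^2(B_r)}.
$$
Hardy's inequality gives $\|f\|_X\lesssim\|f\|_{H^1}$.

\subsection{Some basic lemmas}

For $w\in\Sigma$ and $t>0$, the conformal energy is
$$
\HH(t,w)=\frac18\|Jw\|_{L^2}^2+\frac{t^2}{p+2}\|w\|_{L^{p+2}}^{p+2}.
$$
For $1\le t\le4$ we also use its local versions
$$
e_\rho=\int_{B_{4\rho}}\big(|Jw|^2+|w|^{p+2}+\rho^{-2}|w|^2\big)dx,\qquad E_\rho=\rho^{2+2s}e_\rho .
$$
Since $2t|\nabla|w||\le|Jw|$, Hardy's inequality gives $e_\rho\lesssim\HH$.

\begin{lem}\label{lem:rad}
Let $w$ and $\psi$ be radial, and let $1\le t\le4$. Then
\begin{gather}
|w(x)|^p\lesssim\rho^{-2}E_\rho^\theta\qquad\text{for }\rho/2\le|x|\le4\rho,\label{radw}\\
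\|\psi\|_{L^{2/(1-p)}(A_\rho)}\lesssim\rho^{-dp/2}\|\psi\|_{L^2(A_\rho)}^{1-p/2}\big(\|\psi\|_{L^2(A_\rho)}+\rho\|\nabla\psi\|_{L^2(A_\rho)}\big)^{p/2}.\label{GN}
\end{gather}
\end{lem}

\begin{proof}
By the fundamental theorem of calculus in $|x|$ and the Cauchy--Schwarz inequality,
$$
|w(x)|^{2+p/2}\lesssim\rho^{1-d}\int_{B_{4\rho}}|w|^{1+p/2}\big(|\nabla|w||+\rho^{-1}|w|\big)\lesssim\rho^{1-d}e_\rho=\rho^{-2/\theta}E_\rho .
$$
Raising this to the power $\theta$ gives \eqref{radw}. The estimate \eqref{GN} is the one-dimensional Gagliardo--Nirenberg inequality on $[\rho,2\rho]$.
\end{proof}

\begin{lem}\label{lem:mor}
Let $T\le4$, and let $w\in C([1,T];\Sigma)$ solve $Lw=F(w)+g$ with $g\in L^\infty([1,T];\Sigma)$. Then $\HH(t)=\HH(t,w(t))$ satisfies
\begin{equation}\label{conf}
\HH'(t)\le\frac{ps}t\HH(t)+C\int\big(|Jg||Jw|+|g||w|^{p+1}\big)dx .
\end{equation}
If $\HH\le H$ on $[1,T]$ and $1\le R\le H^{p/(4p+8)}$, then for every $\rho$,
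\begin{equation}\label{mor}
\int_1^T\frac{e_\rho}\rho\,dt\lesssim\frac HR+\int_1^T\!\!\int|g|\Big(|Jw|+\frac{|w|}{|x|}\Big)dx\,dt .
\end{equation}
\end{lem}

\begin{proof}
Write $w(t,x)=t^{-d/2}e^{i|x|^2/4t}W(\tau,y)$, with $\tau=-1/t$ and $y=x/t$. Then
$$
iW_\tau+\Delta W=t^{ps}F(W)+\tilde g,\qquad \HH=\frac12\|\nabla W\|_{L^2}^2+\frac{t^{ps}}{p+2}\|W\|_{L^{p+2}}^{p+2},
$$
where $|\tilde g|=t^{2+d/2}|g|$. So \eqref{conf} is the energy identity for $W$. This identity and the next one are justified at the level of $\Sigma$ by the usual regularization \cite{Caz}.

If $4\rho>R$, then \eqref{mor} follows from $e_\rho\lesssim H$. Otherwise, let $\mathfrak a$ be the radial function with $\nabla\mathfrak a=\chi(y/R)\,y/\sqrt{\rho^2+|y|^2}$. Then
\begin{align*}
\frac d{d\tau}\,2\,\mathrm{Im}\int\bar W\,\nabla\mathfrak a\cdot\nabla W
={}&\int\Big(4\,\mathrm{Re}\,\mathfrak a_{jk}\bar W_jW_k-\Delta^2\mathfrak a\,|W|^2+\frac{2p\,t^{ps}}{p+2}\Delta\mathfrak a\,|W|^{p+2}\Big)\\
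&+O\Big(\int|\tilde g|\Big(|\nabla W|+\frac{|W|}{|y|}\Big)\Big).
\end{align*}
On $B_R$ the three terms in the first integral are nonnegative, and their integral over $B_{4\rho}$ is $\gtrsim e_\rho/\rho$. The region $R\le|y|\le2R$ contributes $O(H/R)$, by Hardy's inequality. Finally, $dp<2(p+2)$, so H\"older's inequality gives
$$
\|W\|_{L^2(B_{2R})}\lesssim R\,H^{1/(p+2)}\le H^{1/2}/R .
$$
Hence the boundary terms are $O(H/R)$ as well, and we obtain \eqref{mor} by integrating in $\tau$.
\end{proof}

\subsection{The linear Schr\"odinger operator and the local theory}

Besides the dispersive estimate, we use the Kato smoothing estimate (see \cite{BK,Hid})
\begin{equation}\label{kato}
\big\||x|^{-\alpha}e^{it\Delta}f\big\|_{L^2(\R\times\R^d)}\lesssim\|f\|_{\dot H^{\alpha-1}},\qquad \tfrac12<\alpha<\tfrac d2 .
\end{equation}

The next lemma is taken from \cite[Section 2]{KMMV}.

\begin{lem}\label{lem:local}
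There is an exponent $q_0$, with $\frac12+s<\frac2{q_0}<1$ and $\nu=\frac{2q_0}p-d-2\in(-d,0)$, for which the following holds. Let $S$ and $S'$ denote the spacetime spaces $L^{q_0}$ and $L^{q_0/(p+1)}$ with respect to $|x|^\nu dx\,dt$. For radial $u_0$ and $f$,
\begin{equation}\label{str}
\|e^{it\Delta}u_0+\DD f\|_{L^\infty_t\dot H^{s_c}\cap S}\lesssim\|u_0\|_{\dot H^{s_c}}+\|f\|_{S'}.
\end{equation}
For every radial $u_0\in\dot H^{s_c}$, \eqref{NLS} has a unique maximal solution which belongs to $C_t\dot H^{s_c}\cap S$ on compact subintervals of its lifespan. On each such subinterval, the solution depends continuously on $u_0$ in these norms.
\end{lem}

This is the solution meant in the introduction. For $u_0\in\Sigma$ there is also a global solution in $C(\R;\Sigma)$, see \cite{Caz}. For radial data the two solutions agree. Indeed, $\Sigma\subset\dot H^{s_c}$, and the Hardy--Sobolev inequality gives $H^1\subset\dot H^{2/q_0-s}\subset L^{q_0}(|x|^\nu dx)$.

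\section{Linear flow estimates}

\subsection{Free waves and random data}

In the variable $|\xi|^2$, the function $c_1[f]$ is the one-dimensional Fourier transform of a multiple of $|\xi|^{d-2}\widehat{P_1f}$. By Fourier inversion and scaling, there is a radial Schwartz function $\Gamma$, with $\widehat\Gamma$ supported in $\frac14\le|\xi|\le4$, such that
\begin{equation}\label{atoms}
P_Mf=\int_\R c_M[f](\tau)\,\Gamma_{M,\tau}\,d\tau,\qquad \Gamma_{M,\tau}(x)=M^{2/p}(e^{-i\tau\Delta}\Gamma)(Mx),
\end{equation}
for every radial $f$.

\begin{lem}\label{lem:free}
Suppose that $\sum_M\|c_M\|_{L^2}^2\le1$, and that $|c_M(\tau)|\le\langle\tau\rangle^{-\gamma}$ for $\tau\ge0$. Then $f=\sum_M\int c_M(\tau)\Gamma_{M,\tau}\,d\tau$ satisfies
$$
\|f\|_{\dot H^{-s}}\lesssim1,\qquad \|P_Me^{it\Delta}f\|_X\lesssim M^{a+s}\langle M^2t\rangle^{-\gamma}\quad(t\ge0).
$$
\end{lem}

\begin{proof}
Plancherel's theorem in $|\xi|^2$ gives
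\begin{equation}\label{TT}
\Big\|\int c(\tau)e^{-i\tau\Delta}\Gamma\,d\tau\Big\|_{L^2}\lesssim\|c\|_{L^2},
\end{equation}
and the first bound follows by scaling and orthogonality.

For the second bound it suffices, by scaling, to estimate
$$
y(t)=\int c_1(\tau)e^{i(t-\tau)\Delta}\Gamma\,d\tau,
$$
where $\Gamma$ may be replaced by $P_M\Gamma$ with $M\sim1$. If $|t-\tau|\ge C\langle x\rangle$ or $|x|\le1$, then $|e^{i(t-\tau)\Delta}\Gamma(x)|\lesssim\langle t-\tau\rangle^{-2d}$. In particular $|y(t)|\lesssim\langle t\rangle^{-\gamma}$ on $B_1$, which settles the radii $r\le1$.

Let $r\ge1$. If $t\le4Cr$, then \eqref{TT} gives $\|y(t)\|_{L^2}\lesssim1\lesssim r^{1/2}\langle t\rangle^{-\gamma}$. If $t>4Cr$, we apply \eqref{TT} only to the part $|\tau-t|\le2Cr$, and get
$$
\|y(t)\|_{L^2(B_r)}\lesssim r^{1/2}t^{-\gamma}+r^{d/2}\int_{|\tau-t|>2Cr}|t-\tau|^{-2d}|c_1(\tau)|\,d\tau\lesssim r^{1/2}t^{-\gamma}.
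$$
Since $r^{1/2}\le r^a$, the lemma follows.
\end{proof}

\begin{lem}\label{lem:random}
Let $f\in\dot H^{s_c}$ be radial and let $\gamma'<\frac12$. Then almost surely $f^\omega\in\dot H^{s_c}$ and
$$
\sup_M\sup_{\tau\in\R}\,\langle\tau\rangle^{\gamma'}\big|c_M[f^\omega](\tau)\big|<\infty .
$$
\end{lem}

\begin{proof}
The series converges almost surely in $\dot H^{s_c}$, because $\sum_n\|\square_nf\|_{\dot H^{s_c}}^2<\infty$. By Parseval's identity,
$$
\sum_n\big|c_M[\square_nf](\tau)\big|^2\lesssim\int_{-\pi}^\pi\big|c_M[U_\vartheta f](\tau)\big|^2d\vartheta .
$$
Take $M=1$, and put $y=e^{2\vartheta}$ and $\lambda=|\xi|^2$. Then
$$
c_1[U_\vartheta f](\tau)=\int e^{-i\tau y\lambda}k(y,\lambda)\hat f(\sqrt\lambda)\,d\lambda,
$$
where $k$ is smooth and $y,\lambda$ stay in compact subsets of $(0,\infty)$. The operator $T$ defined by this integral has $L^2$ norm $O(\langle\tau\rangle^{-1/2})$, because the kernel of $TT^*$ is $O(\langle\tau(y-y')\rangle^{-2})$. Scaling now gives
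$$
\sum_n\big|c_M[\square_nf](\tau)\big|^2\lesssim\langle\tau\rangle^{-1}d_M^2,\qquad d_M=M^{-s}\|\hat f\|_{L^2(|\xi|\sim M)}.
$$
Note that $\sum_Md_M^2<\infty$. Choose $q\ge2$ with $(\frac12-\gamma')q>1$. By the Marcinkiewicz--Zygmund inequality,
$$
\mathbb E\sum_M\int_\R\langle\tau\rangle^{q\gamma'}\big|c_M[f^\omega](\tau)\big|^qd\tau\lesssim\sum_Md_M^q<\infty .
$$
Each $c_M[f^\omega]$ has its Fourier support in one fixed compact set. It therefore equals its convolution with a fixed Schwartz function, and the weighted $L^q$ bound implies the weighted $L^\infty$ bound.
\end{proof}

\subsection{A Duhamel estimate which is pointwise in time}

For $t>0$ we define
$$
[\psi]_{\rho,t}=\|\psi\|_{L^2(B_{4\rho})}^{1-\sigma}\Big(\big(1+\rho^2/t\big)\|\psi\|_{L^2(B_{4\rho})}+\rho\|\nabla\psi\|_{L^2(B_{4\rho})}\Big)^\sigma .
$$

\begin{prop}\label{prop:duh}
Let $\phi>0$ be a function on $(0,T]$ such that $t^\gamma\phi(t)$ is nondecreasing. Let $f=\sum_\rho f_\rho\in L^\infty([0,T];H^{-1})$, where the $f_\rho$ are radial and the series converges in the sense of tempered distributions. Suppose that
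$$
|\langle f_\rho(t),\psi\rangle|\le\phi(t)\rho^{a-2}[\psi]_{\rho,t}
$$
for all radial Schwartz functions $\psi$. Then $\|\DD f(t)\|_X\lesssim\phi(t)$ for $0<t\le T$.
\end{prop}

\begin{proof}
We have $\phi(t')\le(t/t')^\gamma\phi(t)$ for $t'\le t$, and $2\gamma<1$. Splitting the integral at $\tau=t/2$, we see that
\begin{equation}\label{avg}
\int_0^t\phi(t-\tau)^jk(\tau)\,d\tau\lesssim\phi(t)^j\int_0^\infty k(\tau)\,d\tau,\qquad j=1,2,
\end{equation}
for every nonincreasing function $k\ge0$.

Fix $r>0$ and a radial $\varphi\in C_c^\infty(B_r)$ with $\|\varphi\|_{L^2}=1$. Put $\Phi(\tau)=e^{-i\tau\Delta}\varphi$ and $t'=t-\tau$. By duality, we must show that
$$
\sum_\rho\int_0^t|\langle f_\rho(t'),\Phi(\tau)\rangle|\,d\tau\lesssim\phi(t)r^a .
$$
Let $m=\min\{1,(r\rho/\tau)^{d/2}\}$. The dispersive estimate gives $\|\Phi\|_{L^2(B_{4\rho})}\lesssim m$. Since $2i\tau\nabla\Phi=x\Phi-e^{-i\tau\Delta}(x\varphi)$, it also gives $\|\nabla\Phi\|_{L^2(B_{4\rho})}\lesssim m(r+\rho)/\tau$. As $\sigma<a<\frac d2$, we deduce that if $\rho\ge r$ or $\rho^2>t'$, then
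$$
[\Phi]_{\rho,t'}\lesssim1_{\rho\ge r}\,m\,(1+\rho^2/\tau)^\sigma+1_{\rho^2>t'}\,(\rho^2/t')^\sigma(r\rho/\tau)^a .
$$
The first term decreases in $\tau$, and its integral is $O(r\rho(\rho/r)^\sigma)$. Since $a+\sigma<1$, by \eqref{avg} it contributes
$$
\lesssim\phi(t)\sum_{\rho\ge r}\rho^{a-1+\sigma}r^{1-\sigma}\lesssim\phi(t)r^a .
$$
For the second term we sum in $\rho$ first, using $a+\sigma<1$ again. Since $\gamma<a<1$, it contributes
$$
\lesssim r^a\int_0^t\phi(t')\,t'^{\,a-1}(t-t')^{-a}\,dt'\lesssim\phi(t)r^a .
$$

It remains to treat the region where $\rho<r$ and $\rho^2\le t'$. We write $\Phi=P_{\le1/r}\Phi+\sum_{M>1/r}P_M\Phi$ and apply the hypothesis to each piece. We claim that the time integrals of $\phi(t')[\,\cdot\,]_{\rho,t'}$ over all the pieces add up to $O(\phi(t)r^{1/2}\rho^{3/2})$. This suffices, because $a>\frac12$ gives $\sum_{\rho<r}\rho^{a-1/2}r^{1/2}\lesssim r^a$.

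For the low frequencies we have
$$
|P_{\le1/r}\Phi|+r|\nabla P_{\le1/r}\Phi|\lesssim r^{-d/2}\langle\tau/r^2\rangle^{-d/2}.
$$
By \eqref{avg}, their contribution is $O(\phi(t)\rho^{d/2}r^{2-d/2})$, which is acceptable.

If $M>1/r$ and $\tau\ge Cr/M$, then non-stationary phase gives
$$
|P_M\Phi|+M^{-1}|\nabla P_M\Phi|\lesssim M^dr^{d/2}(M^2\tau)^{-2d}\quad\text{on }B_{4r}.
$$
The contribution is $O(\phi(t)\rho^{d/2}r^{2-d/2}(Mr)^{\sigma-1-d})$, and its sum over $M>1/r$ is acceptable.

Finally, let $\tau\le Cr/M$. We use the Cauchy--Schwarz inequality in $\tau$, then \eqref{avg} with $j=2$, and then \eqref{kato}. This bounds the contribution by
$$
\phi(t)(r/M)^{1/2}(1+M\rho)^\sigma\rho^\alpha M^{\alpha-1}=\phi(t)\,r^{1/2}\rho^{3/2}\,(M\rho)^{\alpha-3/2}(1+M\rho)^\sigma .
$$
Take $\alpha=2$ if $M\rho\le1$, and $\alpha=1$ if $M\rho>1$. The sum over $M$ converges because $\sigma<\frac12$, and the claim is proved.
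\end{proof}

\subsection{The linear flow with a potential}

For a radial function $V\ge0$ and $t>0$, let
$$
\|V\|_{(t)}=\sup_\rho\frac{\rho^{ps}\|V\|_{L^{2/p}(A_\rho)}}{(\rho/\sqrt t)^{p/2}+(\rho/\sqrt t)^{1/2}}.
$$
We put $t_k=4^k$ and $I_k=[t_k,t_{k+1})$. To \emph{normalize} $I_k$ means to apply the scaling of \eqref{NLS} which maps $I_k$ onto $[1,4)$. This scaling preserves the family of dyadic annuli.

\begin{prop}\label{prop:pot}
There is $\Lambda_0>0$ with the following property. Let $y\in C([0,\infty);\Sigma)$ be radial, and let $|Ly|\le V|y|$. Suppose that $\|V(t)\|_{(t)}\le\Lambda_1$ for all $t>0$, and that $\|V(t)\|_{(t)}\le\Lambda_0$ outside an interval $[T_1,T_2]\subset(0,\infty)$. Then
$$
\sup_{t\ge0}\|y(t)\|_{\dot H^{-s}}\le C(\Lambda_1,T_1,T_2)\|y(0)\|_{\dot H^{-s}},
$$
and $e^{-it\Delta}y(t)$ converges in $\dot H^{-s}$ as $t\to\infty$.
\end{prop}

\begin{proof}
Fix $\beta>0$ small in terms of $p$ and $s$, and let $\frac2q=1-\beta$. Define
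$$
\|h\|_{\pm,k}=\big\||\xi|^{-s}(2^k|\xi|+2^{-k}|\xi|^{-1})^{\pm\beta}\hat h\big\|_{L^2},\qquad m(x)=|x|^{s-1}(|x|+|x|^{-1})^{-\beta}.
$$
We first work on $I_0$, and assume that $\|V(t)\|_{(t)}\le\Lambda$ there. Splitting $h$ at $|\xi|=1$ and using \eqref{kato}, we get
\begin{equation}\label{hom}
\|m\,e^{it\Delta}h\|_{L^2_{t,x}}\lesssim\|h\|_{-,0}.
\end{equation}

Let $\varphi$ be radial, with $\|\varphi\|_{L^2}=1$ and with frequencies $|\xi|\sim M$. We claim that
\begin{equation}\label{dual}
\|m^{-1}Ve^{it\Delta}\varphi\|_{L^q(I_0;L^2)}\lesssim\Lambda M^s\min\{M,M^{-1}\}^{2\beta}.
\end{equation}
By Bernstein's inequality, and by interpolating \eqref{kato} with the conservation of the $L^2$ norm, the norm of $e^{it\Delta}\varphi$ in $L^q(I_0;L^2(A_\rho))$ is at most a constant times
$$
\mathcal B=\min\big\{1,\ (M\rho)^2,\ M^{\beta-1}(M\rho)^{1/2},\ M^{\beta-1}(M\rho)^2\big\}.
$$
The same bound holds for $M^{-1}\nabla e^{it\Delta}\varphi$. By H\"older's inequality and \eqref{GN}, the left side of \eqref{dual} is therefore
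$$
\lesssim\Lambda\sum_\rho\rho^{-1-s}(\rho+\rho^{-1})^\beta(\rho^{p/2}+\rho^{1/2})(1+M\rho)^{p/2}\,\mathcal B .
$$
If $M\le1$, we use the first two entries of $\mathcal B$. The sum is then dominated by $\rho=1/M$, and is $O(M^{s+1/2-\beta})$. If $M>1$, we use the last two entries for $\rho\le1$. This part of the sum is again dominated by $\rho=1/M$, and is $O(M^{s-p/2+2\beta})$. For $\rho>1$ we use $\mathcal B\le(M^{\beta-1}(M\rho)^{1/2})^p$, and obtain
$$
M^{p\beta}\sum_{\rho>1}\rho^{p-1/2-s+\beta}\lesssim M^{p\beta}.
$$
Since $\beta$ is small, this proves \eqref{dual}.

By duality and summation in $M$, \eqref{dual} gives
\begin{equation}\label{inh}
\Big\|\int_Ie^{-it\Delta}V\tilde y\,dt\Big\|_{+,0}\lesssim\Lambda\|m\tilde y\|_{L^{q'}(I;L^2)}
\end{equation}
for every radial $\tilde y$ and every interval $I\subset I_0$. Write $Ly=V\tilde y$ with $|\tilde y|\le|y|$. As $q'<2$, we may combine \eqref{hom} and \eqref{inh} by the Christ--Kiselev lemma \cite{CK}. The result is
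$$
\|my\|_{L^2(I\times\R^d)}\lesssim\|y(\inf I)\|_{-,0}+\Lambda|I|^{\beta/2}\|my\|_{L^2(I\times\R^d)}.
$$
The left side is finite by Hardy's inequality. We divide $I_0$ into intervals on which the last term can be absorbed, and use \eqref{inh} on each of them. With $y_k=e^{-it_k\Delta}y(t_k)$, scaling then gives
\begin{equation}\label{step}
\sup_{t\in I_k}\|e^{-it\Delta}y(t)-y_k\|_{+,k}\le C(\Lambda)\|y_k\|_{-,k}.
\end{equation}
Here $\Lambda$ bounds $\|V(t)\|_{(t)}$ on $I_k$, and $C(\Lambda)\lesssim\Lambda$ for small $\Lambda$.

The definitions give $\sum_k\|h\|_{-,k}^2\sim\|h\|_{\dot H^{-s}}^2$ and $\|h\|_{-,k}\lesssim2^{-\beta|k-j|}\|h\|_{+,j}$. By duality, they also give $\|\sum_jh_j\|_{\dot H^{-s}}^2\lesssim\sum_j\|h_j\|_{+,j}^2$. Consider consecutive indices $k\ge k'$ for which $\Lambda\le\Lambda_0$. By \eqref{step},
$$
\|y_k\|_{-,k}\le\|y_{k'}\|_{-,k}+C\Lambda_0\sum_{k'\le j<k}2^{-\beta(k-j)}\|y_j\|_{-,j}.
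$$
If $\Lambda_0$ is small, Young's inequality yields $\sum_k\|y_k\|_{-,k}^2\lesssim\|y_{k'}\|_{\dot H^{-s}}^2$. Using \eqref{step} once more, we see that $\|y(t)\|_{\dot H^{-s}}\lesssim\|y_{k'}\|_{\dot H^{-s}}$ on these intervals. If the indices run to $+\infty$, we also get the convergence of $e^{-it\Delta}y(t)$.

We apply this before $T_1$, letting $k'\to-\infty$, and after $T_2$. On the finitely many remaining intervals we use \eqref{step} with $\Lambda=\Lambda_1$.
\end{proof}

\section{Nonlinear flow estimates on smooth initial data}

We call a radial Schwartz function $v_0$ \emph{$\ep$-admissible} if
\begin{equation}\label{adm}
\|v_0\|_{\dot H^{-s}}\le\ep,\qquad \|P_Me^{it\Delta}v_0\|_X\le\ep M^{a+s}\langle M^2t\rangle^{-\gamma}\quad\text{for all }M\text{ and }t\ge0 .
\end{equation}
This section is devoted to the following estimate. Its main point is that $\ep$ does not depend on $w_0$.

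\begin{prop}\label{prop:main}
There is $\ep>0$ with the following property. For every radial Schwartz function $w_0$ there are $\Lambda_1<\infty$ and $0<T_1<T_2<\infty$ such that, for every $\ep$-admissible $v_0$, the solution $u\in C([0,\infty);\Sigma)$ of \eqref{NLS} with $u_0=v_0+w_0$ satisfies
$$
\big\||u(t)|^p\big\|_{(t)}\le\Lambda_1\quad(t>0),\qquad \big\||u(t)|^p\big\|_{(t)}\le\Lambda_0/4\quad(t\notin[T_1,T_2]).
$$
\end{prop}

We shall choose three small constants, in the order $\eta,\mu,\ep$, independently of $w_0$. After that we choose a small time $t_*=t_{k_*}<1$, depending on $w_0$. Dependence on $\eta$ is always indicated.

\subsection{The decomposition of the data}

Define
$$
N(t)=\max\Big\{1,\ t_*^{-1/2}\min\{t/t_*,\,t_*/t\}^{1/20}\Big\},\qquad \phi(t)=t^{-(a+s)/2}N(t)^{-2b}.
$$
Then $N=1$ outside a compact interval $[T_1,T_2]\subset(0,\infty)$, and $t^\gamma\phi(t)=(t/N(t)^2)^b$ is increasing. Let $N_k=N(t_k)$, and let $k_0$ be the largest $k<k_*$ with $N_k=1$.

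For $k<k_0$ put $\ell_k=0$. For $k\ge k_0$, we normalize $I_k$, write $N=N_k$, and define $\ell_k$ in the normalized variables by
$$
\ell_k=P_{\le4N}\Big(\chi\Big(\frac x{200N}\Big)P_{\le N}v_0\Big).
$$
Note that \eqref{adm} is invariant under normalization. Finally, let
$$
h_k=v_0-\ell_k+1_{k<k_*}w_0 .
$$

\begin{lem}\label{lem:data}
If $t_*$ is small enough, depending on $w_0$ and $\ep$, then for all $k$,
\begin{gather}
\|e^{it\Delta}h_k\|_X\lesssim\ep\phi(t)\qquad(t\in I_k),\label{high}\\
\HH\big(t_k,e^{it_k\Delta}(h_{k-1}-h_k)\big)\lesssim\ep^2N_k^{2+2s}t_k^{1-s}.\label{low}
\end{gather}
\end{lem}

\begin{proof}
We begin with $w_0$. For $t\le t_*$ we have $\phi(t)\ge t_*^{\gamma-a-s}$, and moreover $N_{k_*}^{2+2s}t_*^{1-s}=t_*^{-2s}$. Both quantities tend to infinity as $t_*\to0$, while $\|e^{it\Delta}w_0\|_X$ and $\HH(t,e^{it\Delta}w_0)$ are bounded for $t\le1$. So the contribution of $w_0$ is acceptable.

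For $k<k_0$, summing \eqref{adm} over $M$ gives $\|e^{it\Delta}v_0\|_X\lesssim\ep t^{-(a+s)/2}=\ep\phi(t)$. For $k\ge k_0$ we normalize, so that $\phi\sim N^{-2b}$, and write
$$
v_0-\ell_k=P_{>N}v_0+P_{\le4N}\Big(\Big(1-\chi\Big(\frac x{200N}\Big)\Big)P_{\le N}v_0\Big).
$$
By \eqref{adm}, the first term contributes $\ep\sum_{M>N}M^{a+s-2\gamma}\lesssim\ep N^{-2b}$. The second term has $L^2$ norm $O(\ep N^s)$. This suffices for the radii $r\ge N$, since $s-a<-2b$. By non-stationary phase, its free evolution is $O(\ep N^{-d})$ on $B_N$ for $1\le t\le4$, and this suffices for $r\le N$. We have proved \eqref{high}.

In the same variables, let $\ell$ be $\ell_k$ or $\ell_{k-1}$. Then $\|\ell\|_{L^2}\lesssim\ep N^s$ and $\|Je^{i\Delta}\ell\|_{L^2}=\|x\ell\|_{L^2}\lesssim\ep N^{1+s}$. The Gagliardo--Nirenberg inequality for $|e^{i\Delta}\ell|$ gives
$$
\|e^{i\Delta}\ell\|_{L^{p+2}}^{p+2}\lesssim\ep^{p+2}N^{s(p+2)+dp/2}=\ep^{p+2}N^{2+2s},
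$$
and \eqref{low} follows.
\end{proof}

\subsection{The decomposition of the solution}

We construct $w$ and $z$ such that
$$
u=v+w,\qquad v=e^{it\Delta}h_k+z\quad\text{on }I_k .
$$
Let $w=0$ for $t<t_{k_0}$. For $k\ge k_0$ we set
\begin{equation}\label{jump}
w(t_k)=w(t_k-)+e^{it_k\Delta}(h_{k-1}-h_k),\qquad Lw=F(w)+g\quad\text{on }I_k,
\end{equation}
where $g$ is defined below, and $g=0$ for $t<t_{k_0}$. Then $z$ is continuous with values in $\Sigma$, and
\begin{equation}\label{z}
z=\DD\big(F(v)+G-g\big),\qquad G=F(v+w)-F(v)-F(w).
\end{equation}
Since $p<1$, we have $|G|\lesssim|w|^p|v|$. We continue the construction as long as
\begin{equation}\label{boot}
\|z(t)\|_X\le\ep\phi(t),\qquad \HH(t,w(t))\le N_k^{2+2s}t_k^{1-s}\quad(t\in I_k).
\end{equation}
Both inequalities hold for small $t$. By \eqref{high} and \eqref{boot},
\begin{equation}\label{v}
\|v(t)\|_X\lesssim\ep\phi(t).
\end{equation}

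To define $g$ on $I_k$, we normalize this interval and write $N=N_k$. Then \eqref{boot} gives
\begin{equation}\label{E}
E_\rho\lesssim(N\rho)^{2+2s}.
\end{equation}
Put
$$
\kappa_\rho(t)=\big(1+E_\rho(t)/\eta\big)^{\theta/\sigma},\qquad\text{so that}\qquad E_\rho^\theta\le\eta^\theta\kappa_\rho^\sigma .
$$
Because $(2+2s)\theta<\sigma$, it follows from \eqref{E} that $\kappa_\rho\le2+\rho^2$ unless $\rho$ belongs to
$$
\mathcal R=\{\rho:(C_\eta N)^{-1}\le\rho\le C_\eta N\},
$$
for a suitable constant $C_\eta$. This set has $O_\eta(N^\delta)$ elements. For $\rho\in\mathcal R$ we use a piecewise constant frequency $K_\rho(t)$ with
\begin{equation}\label{K}
\tfrac12\kappa_\rho(t)\le\rho K_\rho(t)\le2\kappa_\rho(t).
\end{equation}
We call $\rho$ \emph{active} at time $t$ if $\rho\in\mathcal R$ and $\rho K_\rho\ge4+\rho^2$. Thus
\begin{align}
&\kappa_\rho\lesssim1+\rho^2&&\text{if $\rho$ is not active},\label{inact}\\
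&E_\rho\ge\eta,\qquad \max\{\rho,4/\rho\}\le K_\rho\lesssim_\eta\rho^{-1}E_\rho^{\theta/\sigma}&&\text{if $\rho$ is active}.\label{act}
\end{align}
Let $Q_K$ be convolution with a smooth radial mollifier of integral one, supported in $B_{1/K}$ and obtained by rescaling a fixed function. We define
$$
g=\sum_{\rho\text{ active}}g_\rho,\qquad g_\rho=Q_{K_\rho}(1_{A_\rho}G).
$$
Each $g_\rho$ is supported in $\rho/2\le|x|\le3\rho$.

Let us check that this construction is possible. Freeze $K_\rho=\kappa_\rho/\rho$ at the current time. As $v=u-w$ and $u$ is given, $g$ is then a function of $t$ and $w$. The map $w\mapsto g$ is Lipschitz from bounded subsets of $L^2$ into $\Sigma$. Hence \eqref{jump} is locally solvable in $\Sigma$ by the usual fixed point argument \cite{Caz}. We reset the frequencies whenever some $\kappa_\rho$, $\rho\in\mathcal R$, has changed by a factor of $2$. Under \eqref{boot}, the $K_\rho$ and the norms $\|w\|_{L^2(A_\rho)}$, $\rho\in\mathcal R$, are bounded. So $g$ is bounded in $\Sigma$, and $w$ is uniformly continuous in $\Sigma$. Therefore the resetting times cannot accumulate, and $w$ continues for as long as \eqref{boot} holds.

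\subsection{Nonlinear estimates on $v$}

\begin{lem}\label{lem:v}
Assume \eqref{boot} on $(0,T]$. If $\eta$ and $\ep$ are small, then $\|z(t)\|_X\le\frac12\ep\phi(t)$ on $(0,T]$.
\end{lem}

\begin{proof}
We write $F(v)+G-g=\sum_\rho f_\rho$, where
$$
f_\rho=1_{A_\rho}F(v)+1_{A_\rho}G-g_\rho
$$
and $g_\rho=0$ if $\rho$ is not active. By \eqref{z} and Proposition \ref{prop:duh}, it suffices to show that
\begin{equation}\label{src}
|\langle f_\rho(t),\psi\rangle|\lesssim(\ep^p+\eta^\theta)\,\ep\phi(t)\rho^{a-2}[\psi]_{\rho,t}
\end{equation}
for radial $\psi$. This inequality is scale invariant, so we may assume that $t$ lies in a normalized interval.

By \eqref{v} we have $\|v\|_{L^2(A_\rho)}\lesssim\ep\phi\rho^a$, and $\phi\le1$. Since $\frac{dp}2=2-ps$, H\"older's inequality and \eqref{GN} give
$$
|\langle1_{A_\rho}F(v),\psi\rangle|\lesssim\ep^{p+1}\phi\,\rho^{a-2}\rho^{p(a+s)}\|\psi\|_{L^2(A_\rho)}^{1-p/2}\big(\|\psi\|_{L^2(A_\rho)}+\rho\|\nabla\psi\|_{L^2(A_\rho)}\big)^{p/2}.
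$$
This is acceptable, because $\frac p2(a+s)+\frac p2<p<\sigma$.

Next, \eqref{radw} gives
\begin{equation}\label{G}
\|G\|_{L^2(A_\rho)}\lesssim\ep\phi\,\rho^{a-2}E_\rho^\theta\le\eta^\theta\ep\phi\,\rho^{a-2}\kappa_\rho^\sigma .
\end{equation}
If $\rho$ is not active, \eqref{src} now follows from \eqref{inact}. If $\rho$ is active, then
$$
\|(1-Q_{K_\rho})\psi\|_{L^2(A_\rho)}\lesssim\min\big\{\|\psi\|_{L^2(B_{4\rho})},\,K_\rho^{-1}\|\nabla\psi\|_{L^2(B_{4\rho})}\big\}\le(\rho K_\rho)^{-\sigma}[\psi]_{\rho,t}.
$$
In this case \eqref{src} follows from \eqref{G} and \eqref{K}.
\end{proof}

From now on $\eta$ is fixed.

\subsection{Nonlinear estimates on $w$}

\begin{lem}\label{lem:w}
Normalize $I_k$, where $k\ge k_0$, and assume \eqref{boot} up to a time $T\le4$. If $\ep$ is small, then
$$
\HH(t,w(t))\le4^{ps}\big(\HH(1,w(1))+C_\eta\ep N^{2+2s}\big),\qquad 1\le t<T .
$$
\end{lem}

\begin{proof}
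For an active $\rho$ let
$$
\mathcal E_\rho=K_\rho\|G\|_{L^2(A_\rho)}e_\rho^{1/2},
$$
and let $\mathcal E_\rho=0$ otherwise. If $\rho$ is active, then $\rho\le K_\rho$, and so $\|Jg_\rho\|_{L^2}\lesssim K_\rho\|G\|_{L^2(A_\rho)}$. By \eqref{radw} and \eqref{K}, we also have $|w|^{p/2}\lesssim K_\rho$ on the support of $g_\rho$. Therefore
\begin{equation}\label{errs}
\int\big(|Jg_\rho||Jw|+|g_\rho||w|^{p+1}\big)dx\lesssim\mathcal E_\rho,\qquad
\int|g_\rho|\Big(|Jw|+\frac{|w|}{|x|}\Big)dx\lesssim\frac{\mathcal E_\rho}{K_\rho}.
\end{equation}

We now compare $\mathcal E_\rho$ with the Morawetz density $e_\rho/\rho$. We have
$$
e_\rho^{1/2}=e_\rho\,\rho^{1+s}E_\rho^{-1/2},\qquad \phi\sim N^{-2b}=N^{a+s-1}N^\delta .
$$
So \eqref{act} and the first inequality in \eqref{G} give
$$
\mathcal E_\rho\lesssim_\eta\ep N^\delta\,\frac{e_\rho}\rho\,E_\rho^{\theta+\theta/\sigma-1/2}(N\rho)^{-(1-a-s)}.
$$
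By \eqref{E}, the last factor is $\lesssim E_\rho^{-(1-a-s)/(2+2s)}$. The total power of $E_\rho$ is then nonpositive, by \eqref{par}. As $E_\rho\ge\eta$, we conclude that
\begin{equation}\label{key}
\mathcal E_\rho\lesssim_\eta\ep N^\delta\,\frac{e_\rho}\rho .
\end{equation}

Let
$$
\mathcal M=\max_{\rho\in\mathcal R}\int_1^T\frac{e_\rho}\rho\,dt<\infty .
$$
We apply \eqref{mor} with $H=N^{2+2s}$ and $R=N^{2\delta}$. This is allowed because $\delta<\frac1{2d+6}<\frac p{4(p+2)}$. By \eqref{errs}, the error term in \eqref{mor} is bounded by the time integral of $\sum_\rho\mathcal E_\rho/K_\rho$. We distinguish two kinds of active annuli.

If $K_\rho\ge N^{2\delta}$, then \eqref{key} gives $\mathcal E_\rho/K_\rho\lesssim_\eta\ep N^{-\delta}e_\rho/\rho$.

If $K_\rho<N^{2\delta}$, then $N^{-2\delta}\le\rho\le N^{2\delta}$ by \eqref{act}. Since $\sigma/\theta<\frac{d+2}4$, \eqref{K} gives
$$
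E_\rho\lesssim(\rho K_\rho)^{\sigma/\theta}\le N^{(d+2)\delta},\qquad \frac{e_\rho}\rho=\rho^{-3-2s}E_\rho\lesssim N^{(d+10)\delta}.
$$
As $K_\rho\ge1$, we get $\mathcal E_\rho/K_\rho\lesssim_\eta\ep N^{(d+11)\delta}$.

Summing over the $O_\eta(N^\delta)$ elements of $\mathcal R$, we arrive at
$$
\mathcal M\le CN^{2+2s-2\delta}+C_\eta\ep\mathcal M+C_\eta\ep N^{(d+12)\delta}.
$$
Since $(d+14)\delta\le2$, for small $\ep$ this implies $\mathcal M\lesssim N^{2+2s-2\delta}$. Using \eqref{key} again,
$$
\int_1^T\sum_\rho\mathcal E_\rho\,dt\lesssim_\eta\ep N^{2\delta}\mathcal M\lesssim\ep N^{2+2s}.
$$
The lemma follows from \eqref{conf}, \eqref{errs} and Gronwall's inequality.
\end{proof}

\subsection{The proof of Proposition \ref{prop:main}}

Let $0<\mu\le\frac14$, and write $H_k=N_k^{2+2s}t_k^{1-s}$. We show by induction on $k$ that, if $\ep$ is small in terms of $\eta$ and $\mu$, then the construction reaches $t_k$ and
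\begin{equation}\label{ind}
\HH(t_k,w(t_k))\le\mu H_k .
\end{equation}
For $k=k_0$ this follows from Lemma \ref{lem:v}, a continuity argument and \eqref{low}.

Assume \eqref{ind} for some $k\ge k_0$. As long as \eqref{boot} holds in $I_k$, Lemmas \ref{lem:v} and \ref{lem:w} give
\begin{equation}\label{impr}
\|z(t)\|_X\le\tfrac12\ep\phi(t),\qquad \HH(t,w(t))\le4^{ps}(\mu+C_\eta\ep)H_k\le2\mu H_k .
\end{equation}
These bounds improve \eqref{boot}. By continuity, they hold on all of $I_k$. By \eqref{low} and H\"older's inequality, the jump \eqref{jump} at $t_{k+1}$ increases $\HH$ by at most $C\ep^{1/2}H_k$. Hence
$$
\HH(t_{k+1},w(t_{k+1}))\le\big(4^{ps}\mu+C_\eta\ep^{1/2}\big)H_k .
$$
On the other hand, $N_{k+1}\ge4^{-1/20}N_k$, and so
$$
H_{k+1}\ge4^{1-s-3/20}H_k\ge4^{7/20}H_k .
$$
Since $ps<\frac14<\frac7{20}$, we obtain \eqref{ind} for $k+1$ when $\ep$ is small. Thus \eqref{v} and \eqref{impr} hold for all $t>0$.

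It remains to estimate $|u|^p\le|v|^p+|w|^p$. By \eqref{v}, \eqref{radw}, \eqref{impr} and scaling,
$$
\rho^{ps}\big\||u(t)|^p\big\|_{L^{2/p}(A_\rho)}\lesssim\ep^p\big(\rho/\sqrt t\big)^{p(a+s)}+\mu^\theta\big(N(t)\rho/\sqrt t\big)^{(2+2s)\theta}.
$$
Both exponents $p(a+s)$ and $(2+2s)\theta$ lie in $[\frac p2,\frac12]$. Therefore
$$
\big\||u(t)|^p\big\|_{(t)}\lesssim\ep^p+\mu^\theta N(t)^{1/2}.
$$
We fix $\mu$, and then $\ep$, so small that this gives the bound $\Lambda_0/4$ wherever $N(t)=1$. The function $N$ is bounded and does not depend on $v_0$, so the proposition is proved. \qed

\section{The proofs of the main results}

\subsection{The proof of Theorem \ref{thm:det}}

Suppose that $[u_0]_{\gamma'}<\infty$ with $\gamma'>\gamma_0$. We use the preceding sections with some $\gamma\in(\gamma_0,\min\{\gamma',\frac12\})$. Let $c_M=c_M[u_0]$, and define the radial Schwartz functions
$$
u_{0,n}=\sum_{1/n\le M\le n}\int_{|\tau|\le n}c_M(\tau)\Gamma_{M,\tau}\,d\tau .
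$$
By \eqref{planch}, \eqref{atoms} and \eqref{TT}, we have $u_{0,n}\to u_0$ in $\dot H^{-s}$. For $\tau\ge0$ we also have
$$
|c_M(\tau)|\lesssim_{u_0}\min\big\{\|c_M\|_{L^2},\langle\tau\rangle^{-\gamma'}\big\}.
$$
Hence the supremum of $\langle\tau\rangle^\gamma|c_M(\tau)|$ over the pairs $(M,\tau)$ with $\tau\ge0$ which are omitted in $u_{0,n}$ tends to zero as $n\to\infty$. By Lemma \ref{lem:free}, there is $n_0$ such that $u_{0,n}-u_{0,n_0}$ is $\ep$-admissible for every $n\ge n_0$.

Let $u_n\in C([0,\infty);\Sigma)$ be the solution with data $u_{0,n}$. We apply Proposition \ref{prop:main} with $w_0=u_{0,n_0}$. The resulting constants $\Lambda_1,T_1,T_2$ do not depend on $n\ge n_0$. We have
$$
|Lu_n|=|u_n|^p|u_n|,\qquad |L(u_n-u_m)|\le2\big(|u_n|^p+|u_m|^p\big)|u_n-u_m| .
$$
So Proposition \ref{prop:pot} shows that each $u_n$ scatters in $\dot H^{-s}$, and that
$$
\sup_{t\ge0}\|u_n(t)-u_m(t)\|_{\dot H^{-s}}\lesssim_{u_0}\|u_{0,n}-u_{0,m}\|_{\dot H^{-s}}.
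$$
Thus $u_n$ converges uniformly on $[0,\infty)$ to a bounded function $\tilde u\in C([0,\infty);\dot H^{-s})$, and $e^{-it\Delta}\tilde u(t)$ has a limit as $t\to\infty$.

By Lemma \ref{lem:local}, $\tilde u$ agrees with the maximal solution $u$ on its forward lifespan $[0,T_{\max})$. If $T_{\max}$ were finite, then $u(t)$ would converge in $\dot H^{-s}$ as $t\to T_{\max}$, and Lemma \ref{lem:local} would extend $u$ beyond $T_{\max}$. Hence $T_{\max}=\infty$ and $u=\tilde u$. \qed

\subsection{The proof of Theorem \ref{thm:as}}

The function $\bar u(-t)$ solves \eqref{NLS} with data $\bar u_0$, and $c_M[\bar f](\tau)=\overline{c_M[f](-\tau)}$. By Lemma \ref{lem:random}, almost surely both $f^\omega$ and $\overline{f^\omega}$ satisfy the hypothesis of Theorem \ref{thm:det}. \qed

\subsection{The proof of Corollary \ref{cor}}

Complex conjugation exchanges $\dot H^{s_c}_+$ and $\dot H^{s_c}_-$, and it preserves the hypotheses of (2) and (3). So we only consider positive times.

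(1) For a radial $f$, write
$$
e^{(d/2-s)y}\hat f(e^y)=\int_\R e^{-i\lambda y}\tilde f(\lambda)\,d\lambda .
$$
Then $\|\tilde f\|_{L^2}\sim\|f\|_{\dot H^{-s}}$, and $U_\vartheta$ multiplies $\tilde f$ by $e^{i\lambda\vartheta}$. So $f\in\dot H^{s_c}_+$ exactly when $\tilde f$ is supported in $[0,\infty)$. In that case
$$
c_1[f](\tau)=\int_0^\infty\tilde f(\lambda)\int e^{-i(\tau e^{2y}+\lambda y)}k(y)\,dy\,d\lambda
$$
for a fixed $k\in C_c^\infty(\R)$. For $\tau\ge1$ the phase is not stationary, and the inner integral is $O((\tau+\lambda)^{-2})$. As $\dot H^{s_c}_+$ is invariant under scaling, we get $[f]_{3/2}\lesssim\|f\|_{\dot H^{-s}}$. Now apply Theorem \ref{thm:det}.

(2) Bernstein's inequality and the dispersive estimate give
$$
|P_Me^{it\Delta}u_0(0)|\lesssim M^{\frac{d-1}2}\|P_Me^{it\Delta}u_0\|_{L^{2d/(d-1)}}\lesssim M^{\frac{d-1}2}t^{-1/2}\|P_Mu_0\|_{L^{2d/(d+1)}}.
$$
Hence $[u_0]_{1/2}<\infty$.

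(3) Choose $t_0>0$ in the lifespan so that the $S$ norm of $u$ on $[0,t_0]$ is small. The vector fields $Ju$ and $JF(u)$ have the form $xh(t,|x|)$, so they are Riesz transforms of radial functions. The Riesz transforms are bounded on $\dot H^{s_c}$, and also on $S$ and $S'$ because $-d<\nu<0$. Therefore \eqref{str} applies to the equation $L(Ju)=JF(u)$. Since $|JF(u)|\lesssim|u|^p|Ju|$, we have $\|JF(u)\|_{S'}\lesssim\|u\|_S^p\|Ju\|_S$. The usual persistence of regularity argument then gives $Ju\in L^\infty([0,t_0];\dot H^{s_c})$.

It follows that $u_*=e^{-it_0\Delta}u(t_0)$ satisfies $u_*,xu_*\in\dot H^{s_c}$. One integration by parts in $\xi$ yields
$$
|P_Me^{i(t+t_0)\Delta}u_*(0)|\lesssim\frac1{(t+t_0)M}\int_{|\xi|\sim M}\Big(|\nabla\hat u_*|+\frac{|\hat u_*|}M\Big)d\xi\lesssim_u\frac{M^{2/p}(1+M^{-1})}{(t+t_0)M}.
$$
Taking $t=\tau/M^2$, we find
$$
\big|c_M[u(t_0)](\tau)\big|\lesssim_u\frac{M+1}{\tau+t_0M^2}\le(t_0\tau)^{-1/2}+\tau^{-1}.
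$$
So $[u(t_0)]_{1/2}<\infty$, and Theorem \ref{thm:det} applies from the time $t_0$. \qed

\end{document}
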